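\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\title{Compactly generated homotopy categories without products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Htp}{\mathbf{K}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\FlatR}{\hbox{\rm Flat-}R}
\newcommand{\ProjR}{\hbox{\rm Proj-}R}
\newcommand{\ProjA}{\hbox{\rm Proj-}\!\A}
\newcommand{\fpB}{\hbox{\rm fp}(\B)}
\newcommand{\FP}{\mathrm{FP}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
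\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the finitely accessible additive categories $\B$ whose homotopy category $\Htp(\B)$ is compactly generated: $\B$ must be pure semisimple, and its finitely presentable objects must have weak cokernels in an asymptotic sense. This removes the hypothesis on products from a theorem of \v{S}\v{t}ov\'\i\v{c}ek and completes the answer to a question of Holm and J\o rgensen. For a commutative ring $R$, we deduce that $\Htp(\FlatR)$ is compactly generated if and only if $R$ is artinian. We also show that no answer of this kind exists for non-commutative rings, not even for local algebras with radical cube zero.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to decide for which finitely accessible additive categories $\B$ the homotopy category of complexes $\Htp(\B)$ is compactly generated. The basic case is $\B=\FlatR$, the category of flat right modules over a ring, where the question was asked by Holm and J\o rgensen \cite[Question 4.2]{HJ}.

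\smallskip

The corresponding question about well generation is settled. \v{S}\v{t}ov\'\i\v{c}ek \cite{St} proved that $\Htp(\B)$ is always locally well generated, and that it is well generated precisely when $\B$ is pure semisimple. This part of the theory has since been extended to accessible categories; see \cite[Theorem 4.2]{SS} and \cite[Corollary 7.9]{PS}.

Compact generation was characterized in \cite[Theorem 5.2]{St} only under the assumption that $\B$ has products, which for $\B=\FlatR$ means that $R$ is left coherent. The general case was left open there, after a reduction to homotopy categories of projective modules. For those, Neeman \cite{N}, extending work of J\o rgensen \cite{Jo}, had described the compact objects, shown that they generate over left coherent rings, and given a ring over which they do not. Other sufficient conditions are known. Finite weak global dimension is one, and results for large classes of group algebras were recently obtained in \cite{ET,GP}. We are not aware of an earlier condition which is both necessary and sufficient.

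\smallskip

We give such a condition. The category $\B$ has products if and only if the category $\fpB$ of its finitely presentable objects has weak cokernels. It turns out that the right requirement is that every infinite complex in $\fpB$ be approximated by one whose differentials are weak cokernels \emph{from some point on}. We prove that $\Htp(\B)$ is compactly generated if and only if $\B$ is pure semisimple and this requirement is met (Theorem~\ref{thm:main}). The same condition characterizes compact generation of $\Htp(\ProjR)$ for an arbitrary ring $R$ (Theorem~\ref{thm:crit}).

The criterion follows rather quickly from Neeman's results. Most of our work goes into the next question, namely whether it can be replaced by a familiar finiteness condition. For commutative rings it can: $\Htp(\FlatR)$ is compactly generated if and only if $R$ is artinian (Theorem~\ref{thm:comm} and Corollary~\ref{cor:flat}). Thus the failure in Neeman's example \cite[7.16]{N} occurs over every commutative perfect ring which is not artinian.

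For non-commutative rings it cannot. To each directed graph we attach a non-coherent local algebra with radical cube zero, such that $\Htp(\FlatR)$ is compactly generated exactly when the graph has no infinite path (Theorem~\ref{thm:graph}). It follows that compact generation is not a Borel property of countable local rings with radical cube zero, so the infinite complexes cannot be eliminated from the criterion (Corollary~\ref{cor:borel}). We also obtain local rings with non-zero nilpotent radical over which every acyclic complex of projective modules is contractible; see \cite{CET,ET} for earlier work on rings with the latter property.

\section{Preliminaries}
\label{sec:prelim}

Let $\T$ be a triangulated category with coproducts. An object $C$ is \emph{compact} if $\T(C,-)$ preserves coproducts, and $\T$ is \emph{compactly generated} if there is a set of compact objects such that every non-zero object receives a non-zero morphism from one of them. We need the following standard fact; cf.~\cite[\S 2]{Kr}.

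\begin{lem} \label{lem:homological}
Let $\T$ be compactly generated and let $H\colon\T\to\Ab$ be a homological functor preserving coproducts. Then every element of $H(X)$ lies in the image of $H(g)$ for some $g\colon C\to X$ with $C$ compact.
\end{lem}

\begin{proof}
The restriction of $H$ to compact objects is homological, hence a filtered colimit of functors $\T(C_i,-)$ with $C_i$ compact. The induced transformation $\varinjlim\T(C_i,-)\to H$ is one between coproduct preserving homological functors on $\T$. It is invertible on compact objects, and therefore on all objects.
\end{proof}

Throughout, $\A$ is a skeletally small additive category with splitting idempotents. \emph{Right} and \emph{left modules} are contravariant and covariant additive functors $\A\to\Ab$, respectively, and $\ProjA$ is the category of projective right modules. We identify $A\in\A$ with $\A(-,A)$ and put $A^*=\A(A,-)$, so that $A\otimes N=N(A)$ for a left module $N$. Modules over a ring $R$ are included by taking for $\A$ the finitely generated projective right $R$--modules.

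Let $\Htp^+(\A)$ be the homotopy category of cochain complexes $A$ over $\A$ with $A^n=0$ for $n\ll0$, and let $\Der$ be the derived category of left modules. A chain complex $P$ of finitely generated projective left modules with $P_n=0$ for $n\ll 0$ is called \emph{pseudo-coherent}. It is \emph{perfect} if it is homotopy equivalent to a bounded such complex. Morphisms in $\Der$ starting at a pseudo-coherent complex are homotopy classes of chain maps. Hence $A\mapsto A^*$, where $(A^*)_n=(A^n)^*$, is a duality between $\Htp^+(\A)$ and the full triangulated subcategory of $\Der$ given by the pseudo-coherent complexes. For each left module $N$ we have a natural isomorphism
\begin{equation} \label{eq:dual}
H^0(A\otimes N)\cong\Der(A^*,N).
\end{equation}
A module is \emph{of type $\FP_\infty$} if it has a pseudo-coherent resolution.

Recall that $Y\to Z$ is a \emph{weak cokernel} of $X\to Y$ if $Z^*\to Y^*\to X^*$ is exact. We call $A\in\Htp^+(\A)$ \emph{eventually coexact} if $d^n$ is a weak cokernel of $d^{n-1}$ for all $n\gg0$, that is, if $A^*$ has bounded homology.

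\begin{prop} \cite[7.12 and 8.6]{N} \label{prop:neeman}
Let $X\in\Htp(\ProjA)$.
\begin{enumerate}
\item $X$ is compact if and only if it is isomorphic to an eventually coexact complex in $\Htp^+(\A)$.
\item If $X\otimes N$ is acyclic for every left module $N$, then $X$ is contractible.
\end{enumerate}
\end{prop}

Neeman works over a ring. For the passage to small categories, see Lemma~5.1, the remark after Theorem~5.2, and Example~5.6 in \cite{St}.

\smallskip

An additive category $\B$ with filtered colimits is \emph{finitely accessible} if all its objects are filtered colimits of objects from a set of finitely presentable ones. It is \emph{pure semisimple} if there is an object $X$ such that every object is a summand of a coproduct of copies of $X$.

\begin{prop} \cite[4.2, 4.4, 4.5 and 5.2]{St} \label{prop:st}
Let $\B$ be a finitely accessible additive category and $\A=\fpB$.
\begin{enumerate}
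\item $\B$ is equivalent to the category of flat right $\A$--modules, and it is pure semisimple if and only if all these modules are projective.
\item $\B$ has products if and only if $\A$ has weak cokernels.
\item $\Htp(\B)$ is well generated if and only if $\B$ is pure semisimple.
\end{enumerate}
\end{prop}

In particular, $\FlatR$ is pure semisimple if and only if $R$ is right perfect. Over such a ring, every non-zero left module has a simple submodule, and no non-zero right module $M$ satisfies $M=M\cdot\operatorname{rad}R$; see \cite[28.3 and 28.4]{AF}. The first property gives the following by transfinite induction.

\begin{lem} \label{lem:devissage}
Over a right perfect ring, a class of left modules which contains zero and the simple modules, and is closed under extensions and directed unions, contains all left modules.
\end{lem}

\section{Asymptotic weak cokernels}
\label{sec:crit}

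In this section we characterize compact generation of $\Htp(\ProjA)$ in terms of $\A$ alone. No assumption of pure semisimplicity is needed here.

\begin{defn} \label{defn:awc}
We say that $\A$ has \emph{asymptotic weak cokernels} if every complex $A^0\to A^1\to A^2\to\cdots$ over $\A$ fits into a commutative diagram
$$
\begin{CD}
A^0 @>{d^0}>> A^1 @>>> B^2 @>>> B^3 @>>> \cdots \\
@| @| @VV{f^2}V @VV{f^3}V \\
A^0 @>{d^0}>> A^1 @>{d^1}>> A^2 @>{d^2}>> A^3 @>>> \cdots
\end{CD}
$$
whose upper row $B$ is an eventually coexact complex over $\A$.
\end{defn}

If $\A$ has weak cokernels, then it has asymptotic ones. Indeed, one takes successive weak cokernels in the upper row, and their defining property provides the $f^n$.

\begin{lem} \label{lem:finite}
Let $X\in\Htp(\ProjA)$ and let $N$ be a left module. Every element of $H^0(X\otimes N)$ lies in the image of $H^0(A\otimes N)$ for some morphism $A\to X$ with $A\in\Htp^+(\A)$.
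\end{lem}

\begin{proof}
After adding a contractible complex, we may assume that each $X^n$ is a coproduct of representable functors. A given cycle lies in $A^0\otimes N$ for a finite subcoproduct $A^0\subseteq X^0$. Choose inductively finite subcoproducts $A^{n+1}\subseteq X^{n+1}$ containing $d(A^n)$, and put $A^n=0$ for $n<0$. Since $A^1\otimes N\to X^1\otimes N$ is injective, our element is a cycle in $A\otimes N$.
\end{proof}

\begin{thm} \label{thm:crit}
The following are equivalent:
\begin{enumerate}
\item $\Htp(\ProjA)$ is compactly generated;
\item $\A$ has asymptotic weak cokernels;
\item Every morphism in $\Der$ from a pseudo-coherent complex to a left module factors through a pseudo-coherent complex with bounded homology.
\end{enumerate}
For modules over a right perfect ring, it suffices to require $(3)$ for morphisms to simple modules.
\end{thm}

\begin{proof}
$(1)\implies(2)$. Let $A$ be a complex as in Definition~\ref{defn:awc}, and let $N$ be the cokernel of $(d^0)^*$, so that
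$$ N(Z)=\A(A^0,Z)\big/\A(A^1,Z)\,d^0 . $$
The class of $1_{A^0}$ is an element $\xi\in H^0(A\otimes N)\subseteq N(A^0)$. We apply Lemma~\ref{lem:homological} to $H^0(-\otimes N)$. By Proposition~\ref{prop:neeman}(1), we obtain an eventually coexact $C\in\Htp^+(\A)$, a chain map $g\colon C\to A$, and a cycle in $N(C^0)$ which $g$ sends to $\xi$. This means that there are $u\colon A^0\to C^0$, $v\colon A^1\to C^1$ and $w\colon A^1\to A^0$ with
$$ d_C^0u=vd^0 \qquad\text{and}\qquad g^0u=1-wd^0 . $$
Put $e=1-g^1v-d^0w\colon A^1\to A^1$. Since $g^1vd^0=d^0g^0u=d^0-d^0wd^0$, we have $ed^0=0$. Therefore
$$
B\colon\quad A^0\xrightarrow{\;d^0\;}A^1
\xrightarrow{\left(\begin{smallmatrix}d_C^1v\\ e\end{smallmatrix}\right)}
C^2\amalg A^1\xrightarrow{(d_C^2,\,0)}C^3\xrightarrow{\;d_C^3\;}C^4\longrightarrow\cdots
$$
is an eventually coexact complex. Let $f^2=(g^2,d^1)$, and $f^n=g^n$ for $n\ge3$. Then
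$$ f^2d_B^1=d^1(g^1v+e)=d^1 \qquad\text{and}\qquad f^3d_B^2=(d^2g^2,0)=d^2f^2, $$
so we have the required diagram.

$(2)\implies(3)$. By \eqref{eq:dual}, a morphism $\xi\colon A^*\to N$ is represented by a cycle in $N(A^0)$. Applying (2) to the subcomplex $A^0\to A^1\to\cdots$ of $A$, we get a chain map $B\to A$ with $B$ eventually coexact. As $d_B^0=d^0$, the same element is a cycle in $B\otimes N$. Hence $\xi$ factors through $A^*\to B^*$.

$(3)\implies(1)$. The compact objects form a set up to isomorphism, by Proposition~\ref{prop:neeman}(1). Suppose that $X$ receives no non-zero morphism from a compact object, and let $\xi\in H^0(X\otimes N)$. By Lemma~\ref{lem:finite}, $\xi$ comes from $H^0(A\otimes N)$ along some $A\to X$. By (3) and \eqref{eq:dual}, it then comes from $H^0(C\otimes N)$ along a composition $C\to A\to X$ with $C$ eventually coexact. Since $C$ is compact, this composition vanishes and $\xi=0$. The same applies to all shifts of $X$. Thus $X\otimes N$ is acyclic for all $N$, and $X=0$ by Proposition~\ref{prop:neeman}(2).

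For the last assertion, this argument shows that $X\otimes N$ is acyclic for simple $N$. The modules $N$ with $X\otimes N$ acyclic are closed under extensions and directed unions, so Lemma~\ref{lem:devissage} applies.
\end{proof}

\begin{cor} \label{cor:contractible}
Let $R$ be a right perfect ring. Suppose that every morphism from a pseudo-coherent complex to a simple left module factors through a perfect complex. Then every acyclic complex of projective right $R$--modules is contractible.
\end{cor}

\begin{proof}
Repeat the proof of $(3)\implies(1)$ with $X$ acyclic. Now $C$ can be chosen bounded, so every morphism $C\to X$ vanishes.
\end{proof}

\section{Commutative perfect rings}
\label{sec:comm}

To disprove condition (3) of Theorem~\ref{thm:crit}, we will exhibit classes of arbitrarily high degree in one pseudo-coherent complex which survive in every factorization of one morphism. The following terminology is convenient.

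\begin{defn}
Let $S\overset{c}\to P\overset{\xi}\to N$ be morphisms in $\Der$ with $P$ pseudo-coherent. We say that $c$ \emph{dies along} $\xi$ if $\xi$ factors through some $f\colon P\to P'$ such that $P'$ is pseudo-coherent and $fc=0$.
\end{defn}

\begin{lem} \label{lem:dies}
Let $P$ and $Q$ be pseudo-coherent, and let $\xi\colon P\to N$ be a morphism in $\Der$.
\begin{enumerate}
\item If $c\colon S\to P$ dies along $\xi$, then it dies along $\theta\xi$ for each $\theta\colon N\to N'$.
\item Given $c\colon S\to Q$ and $h\colon Q\to P$, the morphism $c$ dies along $\xi h$ if and only if $hc$ dies along $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) and the `if' part of (2) are immediate. Suppose that $\xi h=\xi'f$, where $f\colon Q\to Q'$, $Q'$ is pseudo-coherent and $fc=0$. Form a triangle
$$
Q\xrightarrow{\left(\begin{smallmatrix}h\\-f\end{smallmatrix}\right)}P\amalg Q'\xrightarrow{(f',\,h')}P'\longrightarrow Q[1]
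$$
with $P'$ pseudo-coherent. The morphism $(\xi,\xi')$ vanishes on $Q$, so $\xi$ factors through $f'$. Moreover, $f'hc=h'fc=0$.
\end{proof}

\begin{lem} \label{lem:survivor}
Let $R$ be a commutative local perfect ring with residue field $k$. There are a pseudo-coherent complex $P$, an integer $i$, and morphisms $c\colon k[i]\to P$ and $\xi\colon P\to k$ such that $c$ does not die along $\xi$.
\end{lem}

\begin{proof}
Let $\X$ be the class of modules $N$ such that, for all pseudo-coherent $P$ and all $i$, every $c\colon k[i]\to P$ dies along every $\xi\colon P\to N$. It contains zero. A morphism $P\to N$ factors through a finitely generated submodule of $N$, so $\X$ is closed under directed unions by Lemma~\ref{lem:dies}(1).

Next, let $0\to N'\to N\overset{p}\to N''\to0$ be exact with $N',N''\in\X$, and let $c$ and $\xi$ be given. Then $p\xi$ factors through some $f\colon P\to P'$ with $P'$ pseudo-coherent and $fc=0$. Form a triangle $Q\overset{h}\to P\overset{f}\to P'\to Q[1]$. We have $c=hc'$ for some $c'$, and $\xi h$ factors through $N'\to N$ because $p\xi h=0$. As $N'\in\X$, the morphism $c'$ dies along $\xi h$. By Lemma~\ref{lem:dies}(2), $c$ dies along $\xi$. Hence $N\in\X$.

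If $k\in\X$, then $R\in\X$ by Lemma~\ref{lem:devissage}. But the socle of $R$ is non-zero, and an embedding $k\to R$ does not die along $1_R$. Therefore $k\notin\X$.
\end{proof}

We now move this class to arbitrarily high degrees. The complex $T$ used for this purpose is obtained by Tate's adjunction of a divided power variable \cite{Ta}, and $\partial$ is the associated operator, as in Gulliksen's work \cite{Gu}.

\begin{thm} \label{thm:comm}
Let $R$ be a commutative perfect ring. Then $\Htp(\ProjR)$ is compactly generated if and only if $R$ is artinian.
\end{thm}

\begin{proof}
Artinian rings are coherent, so one implication is known. For the other, recall that $R$ is a finite product of local rings with T-nilpotent maximal ideals \cite[23.24]{Lam}. We may thus assume that $(R,\m,k)$ is local and not artinian. Let $(x_\lambda)$ be elements of $\m$ lifting a basis of $\m/\m^2$. They generate $\m$, since $R$ is perfect. There are infinitely many of them, for otherwise $\m$ would be finitely generated and nilpotent, and $R$ would be artinian.

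Take $c\colon k[i]\to P$ and $\xi\colon P\to k$ from Lemma~\ref{lem:survivor}. Represent $\xi$ by a homomorphism $P_0\to k$ and lift it to $\tilde\xi\colon P_0\to R$. The ideal $\tilde\xi(dP_1)\subseteq\m$ is finitely generated. Hence we can choose one of the $x_\lambda$, call it $x$, such that the ideal $\idb$ generated by all the others contains $\tilde\xi(dP_1)$.

The ring $\bar R=R/\idb$ is local, and its maximal ideal is generated by the non-zero nilpotent image of $x$. Let $r\ge2$ be minimal with $x^r\in\idb$, and write
$$ x^r=r_1b_1+\dots+r_sb_s, $$
where the $b_j$ are distinct members of the family $(x_\lambda)$, different from $x$. They are linearly independent modulo $\m^2$, so all $r_j$ lie in $\m$.

Let $\Lambda$ be the Koszul complex with exterior generators $e_0,\dots,e_s$, where $de_0=x$ and $de_j=b_j$ for $j\geq 1$. The element $z=x^{r-1}e_0-\sum_{j\geq 1} r_je_j$ is a cycle and $z^2=0$. We obtain a pseudo-coherent complex
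$$
T=\bigoplus_{n\ge0}y_n\Lambda,\qquad \deg y_n=2n,\qquad d(y_na)=y_n\,da+y_{n-1}za,
$$
where $y_{-1}=0$. It satisfies $dT\subseteq\m T$, and $\partial(y_na)=y_{n-1}a$ defines a chain map $\partial\colon T\to T[2]$. Factoring out $\idb$ and the multiples of $e_1,\dots,e_s$, we get the quotient complex
$$
\bar T\colon\qquad\cdots\longrightarrow\bar R\xrightarrow{\;x\;}\bar R\xrightarrow{x^{r-1}}\bar R\xrightarrow{\;x\;}\bar R,
$$
to which $\partial$ descends. The ideals of $\bar R$ are the powers of $(x)$, so the augmentation $\varepsilon\colon\bar T\to k$ is a quasi-isomorphism.

By the choice of $\idb$, the map $\tilde\xi$ induces a chain map $P\to\bar R$. Tensoring it over $R$ with $T\to\bar T$, we get a chain map $\phi\colon P\otimes T\to\bar T$. If $\iota\colon P\to P\otimes T$ is given by $p\mapsto p\otimes y_0$, then
\begin{equation} \label{eq:phi}
\varepsilon\phi\iota=\xi\qquad\text{and}\qquad\partial^n\phi=\phi[2n]\circ(1\otimes\partial^n).
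\end{equation}
The functor $-\otimes T$ is defined on $\Der$, and $k\otimes T$ has zero differential. So we can form
$$
c_n\colon\; k[i+2n]\xrightarrow{\;y_n\;}k[i]\otimes T\xrightarrow{c\otimes T}P\otimes T .
$$
By naturality, $c_0=\iota c$ and $(1\otimes\partial^n)c_n=c_0[2n]$.

We claim that no $c_n$ dies along $\phi$. Otherwise $c_n$ would die along $\partial^n\phi$. By \eqref{eq:phi} and Lemma~\ref{lem:dies}(2), $c_0=\iota c$ would then die along $\phi$. Hence $c$ would die along $\phi\iota$, and so along $\xi$, contrary to our choice.

Finally, suppose that $\phi$ factors through a pseudo-coherent complex $M$ with bounded homology. Then $\Der(k[i+2n],M)=0$ for $n\gg0$, so $c_n$ dies along $\phi$, which is impossible. As $\bar T\cong k$ in $\Der$, condition (3) of Theorem~\ref{thm:crit} fails.
\end{proof}

\section{Local algebras with radical cube zero}
\label{sec:cube}

The situation changes completely without commutativity. In this section $k$ is an arbitrary field, and unadorned tensor products are over $k$.

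A \emph{quadratic datum} is a vector space $V$ with a subspace $\rho\subseteq V\otimes V$. It determines a graded local algebra
$$ R=k\oplus V\oplus W,\qquad W=(V\otimes V)/\rho, $$
whose radical $\m=V\oplus W$ satisfies $\m^3=0$. In particular, $R$ is perfect. As in Priddy's construction \cite{Pr}, we put $L_0=k$, $L_1=V$ and
$$ L_n=\bigcap_{a+b=n-2}V^{\otimes a}\otimes\rho\otimes V^{\otimes b}\qquad(n\ge2). $$
Thus $L_{n+1}=(V\otimes L_n)\cap(\rho\otimes V^{\otimes n-1})$ for $n\ge1$, and $L_{n+1}\subseteq L_n\otimes V$. The free left modules $F_n=R\otimes L_n$ form a complex $F$ with $d(r\otimes v\otimes t)=rv\otimes t$. For $n\geq 1$, the kernel of $V\otimes L_n\to W\otimes L_{n-1}$ is $L_{n+1}$. Hence $F$ is a resolution of $k$ provided that
$$ V\otimes L_{n+1}\longrightarrow W\otimes L_n $$
is surjective for all $n\ge1$. In this case we call the datum \emph{Koszul}.

\begin{defn}
A \emph{thread} is a sequence of finite dimensional subspaces $U_n\subseteq L_n$, $n\ge0$, such that $U_{n+1}\subseteq V\otimes U_n$. It is \emph{infinite} if all $U_n$ are non-zero.
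\end{defn}

A thread which is not infinite has $U_n=0$ for $n\gg0$. Each thread $U$ spans a pseudo-coherent subcomplex $R\otimes U$ of $F$. Moreover, any finitely many elements of the spaces $L_n$ lie in a thread which is not infinite, as one sees by descending induction on $n$.

Recall that over a local ring every pseudo-coherent complex is homotopy equivalent to a \emph{minimal} one, that is, to one with $dP\subseteq\m P$.

\begin{lem} \label{lem:threads}
The following are equivalent for a Koszul datum:
\begin{enumerate}
\item There is no infinite thread;
\item Every morphism from a pseudo-coherent complex to $k$ factors through a perfect complex.
\end{enumerate}
\end{lem}

\begin{proof}
$(2)\implies(1)$. Let $U$ be a thread. The functor $k\otimes_R-$ turns the inclusion $R\otimes U\to F$ into the inclusions $U_n\to L_n$, with zero differentials on both sides. If $R\otimes U\to F$ factors through a perfect complex up to homotopy, then $U_n=0$ for $n\gg0$.

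$(1)\implies(2)$. Let $P$ be a minimal pseudo-coherent complex and $f\colon P\to F$ a chain map. We first show that
\begin{equation} \label{eq:radical}
f(P_n)\subseteq\m F_n\qquad\text{for }n\gg0 .
\end{equation}
Let $U_n$ be the image of $f(P_n)$ in $F_n/\m F_n=L_n$. If $t\in U_{n+1}$ is the class of $f(p)$, then $t$ is the component of $df(p)$ in $V\otimes L_n$. Since $df(p)=f(dp)\in\m f(P_n)$, we get $t\in V\otimes U_n$. So $U$ is a thread, and \eqref{eq:radical} follows from (1).

Fix $n\ge1$ with $f(P_n)\subseteq\m F_n$. Then $S=df(P_n)$ is a finite dimensional subspace of $W\otimes L_{n-1}$, and $\m S=0$. The modules $G_j=F_{j-n}\otimes S$, $j\ge n$, form a graded free resolution $G$ of $S$. Lift the inclusion $S\subseteq d(F_n)$ to a homogeneous chain map $g\colon G\to F_{\ge n}$. As $S$ has internal degree $n+1$, the module $G_j$ is generated in degree $j+1$, whereas $F_j$ is generated in degree $j$. Hence $g(G_j)\subseteq\m F_j$.

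Next lift $df_n\colon P_n\to S$ to a chain map $h\colon P_{\ge n}\to G$. Up to shift, $G$ is a finite sum of copies of $F$. By \eqref{eq:radical}, there is $l>n$ with $h(P_l)\subseteq\m G_l$. Then $gh(P_l)\subseteq\m^2F_l$, so $dg_lh_l=0$. Consequently,
$$
f'_j=\begin{cases}f_j&\text{if }j<n,\\ g_jh_j&\text{if }n\le j<l,\\ 0&\text{if }j\ge l\end{cases}
$$
is a chain map $P\to F$. It agrees with $f$ in degree zero, so it defines the same morphism $P\to k$. Its image lies in $R\otimes U'$ for a thread $U'$ which is not infinite, and this complex is perfect.
\end{proof}

Our goal is to make a given datum Koszul without creating infinite threads. We do so by adjoining generators which turn the elements of $W\otimes L_n$ into boundaries.

\begin{constr} \label{constr}
Let $(V,\rho)$ be a quadratic datum. A \emph{task} is a pair $(n,z)$ with $n\ge1$ and $z\in V\otimes V\otimes L_n$. For each task choose a thread $U$ with $U_0=k$ and $z\in V\otimes V\otimes U_n$, and choose bases $\U_j$ of $U_j$ for $0\le j\le n$. Introduce \emph{new symbols}
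$$ q_1,\dots,q_{n+1}\qquad\text{and}\qquad a_u\quad(u\in\U_j,\ 0\le j\le n), $$
different ones for different tasks. Let $V'$ be the direct sum of $V$ and the space with basis all new symbols. For each task put
$$ \alpha_j=\sum_{u\in\U_j}a_u\otimes u\;\in\;V'\otimes U_j . $$
Let $\rho'\subseteq V'\otimes V'$ be spanned by $\rho$ and the following \emph{new relations}, for all tasks:
\begin{enumerate}
\item[(a)] the elements $q_{j+1}\otimes q_j$, for $1\le j\le n$;
\item[(b)] the coefficients of $q_{j+1}\otimes\alpha_j+\alpha_{j+1}\in V'\otimes V'\otimes U_j$ with respect to $\U_j$, for $0\le j<n$;
\item[(c)] the coefficients of $q_{n+1}\otimes\alpha_n-z\in V'\otimes V'\otimes U_n$ with respect to $\U_n$.
\end{enumerate}
In (b) we use the inclusion $U_{j+1}\subseteq V\otimes U_j$. We write $W'$ and $L'_n$ for the spaces attached to $(V',\rho')$.
\end{constr}

Before analysing this construction, we record a general fact. Let $(V,\rho)$ and $(V',\rho')$ be any data with $V\subseteq V'$ and $\rho'\cap(V'\otimes V)=\rho$. Then
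\begin{equation} \label{eq:last}
L'_n\cap(V'^{\otimes n-1}\otimes V)=L_n\qquad(n\ge1).
\end{equation}
Indeed, if this holds for $n$, then an element of the left hand side for $n+1$ lies in $V'\otimes L_n$ and in $\rho'\otimes V'^{\otimes n-1}$. It therefore lies in $\rho\otimes V^{\otimes n-1}$, and so in $L_{n+1}$.

\begin{lem} \label{lem:step}
The following hold in Construction~\ref{constr}.
\begin{enumerate}
\item We have $\rho'\cap(V'\otimes V)=\rho$, and $\nu\otimes\nu\notin\rho'+V'\otimes V$ for each new symbol $\nu$.
\item For each task $(n,z)$, the class of $z$ lies in the image of $V'\otimes L'_{n+1}\to W'\otimes L'_n$.
\item If $(V,\rho)$ has no infinite thread, then neither has $(V',\rho')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Within each task, define \emph{successors} by $\sigma(q_j)=q_{j+1}$ for $j\le n$ and $\sigma(a_u)=q_{j+1}$ for $u\in\U_j$. The symbol $q_{n+1}$ has no successor. There is exactly one new relation for each new symbol $\nu$ having a successor, and it is congruent to $\sigma(\nu)\otimes\nu$ modulo $V'\otimes V$. The monomials $\sigma(\nu)\otimes\nu$ are linearly independent modulo $V'\otimes V$, and $\sigma(\nu)\ne\nu$. Both statements follow.

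(2) Put $t_1=\alpha_0$ and $t_{j+1}=q_j\otimes t_j+\alpha_j$ for $1\le j\le n$. The relations (a) give
$$ q_j\otimes t_j\equiv q_j\otimes\alpha_{j-1}\pmod{\rho'\otimes V'^{\otimes j-1}}\qquad(1\le j\le n+1). $$
For $j\le n$, the relations (b) now show that $t_{j+1}\in\rho'\otimes V'^{\otimes j-1}$. If $t_j\in L'_j$, then also $t_{j+1}\in V'\otimes L'_j$, whence $t_{j+1}\in L'_{j+1}$. By induction, $t_{n+1}\in L'_{n+1}$. The congruence for $j=n+1$ and the relations (c) show that $q_{n+1}\otimes t_{n+1}$ maps to the class of $z$.

(3) For a new symbol $\nu$, let $\nu^*$ be the linear form on $V'$ which is $1$ on $\nu$ and vanishes on $V$ and on the other new symbols. Write $t\nu^*$ for the result of applying it to the last factor of a tensor $t$. This operation maps $L'_n$ to $L'_{n-1}$. By the proof of (1), it maps $\rho'$ into $k\,\sigma(\nu)$, or to zero if $\nu$ has no successor.

So if $n\ge2$, $t\in L'_n$ and $t\nu^*\ne0$, then $\sigma(\nu)$ is defined and $t\nu^*$ lies in $V'^{\otimes n-2}\otimes\sigma(\nu)$. Hence $(t\nu^*)\sigma(\nu)^*\ne0$. By induction, $\sigma^{n-1}(\nu)$ is defined. For a fixed $\nu$, this happens only for finitely many $n$.

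Now let $U$ be a thread of $(V',\rho')$. We have $U_n\subseteq V'^{\otimes n-1}\otimes U_1$, and only finitely many new symbols occur in $U_1$. Hence $U_n\subseteq V'^{\otimes n-1}\otimes V$ for $n\gg0$, and then $U_n\subseteq L_n$ by \eqref{eq:last}. The spaces $U_n\cap L_n$ form a thread of $(V,\rho)$, so $U_n=0$ for $n\gg0$.
\end{proof}

By a directed graph we mean a set with a binary relation $\to$. An \emph{infinite path} is a sequence $v_1\to v_2\to\cdots$ of vertices, with repetitions allowed.

\begin{thm} \label{thm:graph}
For each directed graph $\Gamma$ there is a local $k$--algebra $R=R_\Gamma$ with residue field $k$ and $\m^3=0\ne\m^2$, countably infinite if $k$ and $\Gamma$ are at most countable, which has the following properties. Every left module of type $\FP_\infty$ is free, so that $R$ is not left coherent. Moreover, the following are equivalent:
\begin{enumerate}
\item $\Htp(\ProjR)$ is compactly generated;
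\item Every acyclic complex of projective right $R$--modules is contractible;
\item $\Gamma$ has no infinite path.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V_{(0)}$ have the vertices of $\Gamma$ as a basis, and let $\rho_{(0)}$ be spanned by the tensors $w\otimes v$ with $v\to w$. For this datum, $L_n$ has a basis consisting of the tensors $v_n\otimes\dots\otimes v_1$ with $v_1\to\dots\to v_n$. An infinite path clearly gives an infinite thread. Conversely, let $U$ be an infinite thread. The paths occurring in elements of $U_n$ form a finite non-empty set, and removing $v_n$ from such a path gives one occurring in $U_{n-1}$. K\"onig's lemma then yields an infinite path.

Let $(V_{(m+1)},\rho_{(m+1)})$ arise from $(V_{(m)},\rho_{(m)})$ by Construction~\ref{constr}. Let $(V,\rho)$ be the union of these data and $R$ its algebra. Each $L_n$ is the union of the corresponding spaces at the finite stages, so $(V,\rho)$ is Koszul by Lemma~\ref{lem:step}(2). Repeated use of Lemma~\ref{lem:step}(1) gives
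\begin{equation} \label{eq:stage}
\rho\cap(V\otimes V_{(m)})=\rho_{(m)} .
\end{equation}
Any thread $U$ of $(V,\rho)$ has $U_1\subseteq V_{(m)}$ for some $m$, and by \eqref{eq:last} it is then a thread of $(V_{(m)},\rho_{(m)})$. Using Lemma~\ref{lem:step}(3), we conclude that $(V,\rho)$ has an infinite thread if and only if $\Gamma$ has an infinite path.

Next we show that no finitely generated left ideal $\mathfrak a\subseteq\m$ contains $W$. We have $\mathfrak a\subseteq V_{(m)}\oplus V\cdot V_{(m)}$ for some $m$. Since $(1,0)$ is always a task, there is a new symbol $\nu$ in $V_{(m+1)}$. If $\nu^2\in\mathfrak a$, then $\nu\otimes\nu-y\in\rho$ for some $y\in V\otimes V_{(m)}$. By \eqref{eq:stage}, this element lies in $\rho_{(m+1)}$, which contradicts Lemma~\ref{lem:step}(1). In particular, $W\ne0$ and $V$ is infinite dimensional.

Let $M$ be a minimal pseudo-coherent complex with $H_n(M)=0$. Then $WM_n\subseteq dM_{n+1}$, since $WM_n$ consists of cycles. If $M_n\ne0$, projecting onto a summand $R$ of $M_n$ places $W$ in a finitely generated left ideal inside $\m$. Hence $M_n=0$. It follows that modules of type $\FP_\infty$ are free, and that pseudo-coherent complexes with bounded homology are perfect. For $0\ne v\in V$, the module $R/Rv$ is finitely presented and not free, so $R$ is not left coherent.

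Now $(1)\implies(3)$ follows from the last paragraph, Theorem~\ref{thm:crit} and Lemma~\ref{lem:threads}. The implication $(3)\implies(2)$ follows from Lemma~\ref{lem:threads} and Corollary~\ref{cor:contractible}. Finally, (2) says that the shifts of the compact object $R$ generate $\Htp(\ProjR)$, which gives (1).
\end{proof}

\section{When is the homotopy category compactly generated?}
\label{sec:main}

We can now answer the question from the introduction. By Proposition~\ref{prop:st}(2) and the observation after Definition~\ref{defn:awc}, the following theorem contains the statement on compact generation in \cite[Theorem 5.2]{St}.

\begin{thm} \label{thm:main}
For a finitely accessible additive category $\B$, the following are equivalent:
\begin{enumerate}
\item $\Htp(\B)$ is compactly generated;
\item $\B$ is pure semisimple and $\fpB$ has asymptotic weak cokernels.
\end{enumerate}
\end{thm}

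\begin{proof}
Compactly generated categories are well generated. By Proposition~\ref{prop:st}, either condition therefore implies that $\B$ is pure semisimple and equivalent to $\ProjA$, where $\A=\fpB$. It remains to apply Theorem~\ref{thm:crit}.
\end{proof}

For flat modules, we obtain the following answer to \cite[Question 4.2]{HJ}.

\begin{cor} \label{cor:flat}
For a ring $R$, the following are equivalent:
\begin{enumerate}
\item $\Htp(\FlatR)$ is compactly generated;
\item $R$ is right perfect, and every morphism from a pseudo-coherent complex to a simple left module factors through a pseudo-coherent complex with bounded homology.
\end{enumerate}
If $R$ is commutative, they hold if and only if $R$ is artinian.
\end{cor}

\begin{proof}
Both conditions force $R$ to be right perfect, and artinian rings are perfect. So we may assume that $\FlatR=\ProjR$ and apply Theorems~\ref{thm:crit} and~\ref{thm:comm}.
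\end{proof}

\begin{expl}
Let $R=R_\Gamma$ for a graph without infinite paths, for instance the empty one. Then $\FlatR$ does not have products, while $\Htp(\FlatR)$ is compactly generated and equivalent to the derived category of right $R$--modules. Thus commutativity cannot be dropped from the last assertion of Corollary~\ref{cor:flat}, even for local rings.

One might hope to characterize compact generation by a dimension bound which covers both coherence and finite weak global dimension. Natural candidates are that products of flat modules, or the level modules of \cite{BGH}, have finite flat dimension. Neither is necessary. A right $R$--module of finite flat dimension has a finite minimal projective resolution, and so it is free, because the differentials of such a resolution vanish on the socles. On the other hand, some power $R^I$ is not flat by Chase's theorem \cite[Theorem 2.1]{Ch}, and this module is level.
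\end{expl}

Our criterion quantifies over infinite sequences of matrices. We end by showing that this is unavoidable. Ring structures on the set $\N$ form a Polish space, in which the local rings with $\m^3=0$ form a Borel subset $\mathcal R$. We refer to \cite{Ke} for the terminology.

\begin{cor} \label{cor:borel}
The set of $R\in\mathcal R$ for which $\Htp(\FlatR)$ is compactly generated is coanalytic, but not Borel. In particular, it is not defined by a first order theory, nor by a sentence of $L_{\omega_1\omega}$.
\end{cor}

\begin{proof}
Finitely generated projective modules over $R\in\mathcal R$ are free, so the morphisms in Definition~\ref{defn:awc} are matrices. The diagram there exists if and only if some finite initial part of it exists, ending in $d_B^n\colon B^n\to B^{n+1}$, such that the cokernel of $(d_B^n)^*$ is of type $\FP_\infty$. Indeed, such a part can be continued by weak cokernels. A module is of type $\FP_\infty$ if and only if it has partial resolutions by finitely generated free modules of every finite length. Hence the existence of the diagram is a Borel condition on $R$ and on the sequence of matrices defining $A$. Requiring it for all $A$ gives a coanalytic condition on $R$.

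Now let $k=\mathbb F_2$, and let $\Gamma$ range over the trees on $\N$, with edges pointing away from the root. Code all symbols and tensors by natural numbers, and in Construction~\ref{constr} always make the admissible choice of $\U_0,\dots,\U_n$ with the least code. By induction on $m$, membership of a given code in $V_{(m)}$ or $\rho_{(m)}$ is a Borel condition on $\Gamma$. Enumerating the elements of $R_\Gamma$ by their least codes, we obtain a Borel map $\Gamma\mapsto R_\Gamma$ into $\mathcal R$. By Theorem~\ref{thm:graph}, the preimage of our set is the set of well-founded trees, which is not Borel \cite[27.1 and 32.B]{Ke}.

The last assertion holds because the models of a sentence of $L_{\omega_1\omega}$, and hence of a first order theory of rings, form a Borel set.
\end{proof}

\end{document}
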